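\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\Input}{\item[\textbf{Input:}]}
\newcommand{\Output}{\item[\textbf{Output:}]}
\newcommand{\algo}[1]{\textnormal{\textsc{#1}}}
\newcommand{\minug}[1]{\textup{Min-$#1$-UCC}}
\newcommand{\mindg}[1]{\textup{Min-$#1$-DCC}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bemph}[1]{\textbf{\boldmath #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimum-weight Cycle Covers:\\ Approximation Ratios Below Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Fix a set $L$ of integers. In the metric $L$-cycle cover problem, we have to
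  partition the vertices of a complete graph into cycles with lengths in $L$,
  minimizing the total weight. Manthey gave an algorithm whose approximation
  ratio grows with the Frobenius number of $L$, and he proved that no ratio
  below $2$ is possible for all $L$.

  Let $a=\min L$. We achieve the ratio $4-4/a+\eps$ in polynomial time for every
  fixed $L$, finite or infinite. If the lengths in $L$ have no common divisor,
  we improve this to $7/2-3/a+\eps$. If all of them are multiples of $a$, we
  improve it to $3-3/a$. In particular, partitions into cycles of exactly $k$
  vertices can be approximated within a factor of $3$, compared to the factor of
  $4$ due to Goemans and Williamson.

  For directed graphs, we obtain the ratio $2n$ for every $L$, where $n$ is the
  number of vertices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Cheapest cycle covers can be found by matching techniques, and many algorithms
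for routing problems start from one. Often, however, not every cycle is
acceptable. Short cycles are expensive to patch together, and a vehicle may have
to serve a prescribed number of customers. Such requirements are expressed by a
set $L$ of permitted cycle lengths.

The usual way of meeting them has three steps. One computes a forest whose
components have suitable sizes, doubles its edges to get tours, and cuts the
tours into cycles of permitted lengths. Each of the last two steps loses a
factor of two. Thus, the method leads to a ratio of about four even if the
forest is no heavier than an optimal cover.

Our first aim is to reach this ratio for all sets $L$. Our second aim is to get
past it, including for finite sets $L$, where long tours cannot be left uncut.

\subsection{Preliminaries}
\label{ssec:prelim}

Let $L\subseteq\{2,3,\ldots\}$ be non-empty. Let $G=(V,E)$ be a complete
undirected graph on $n$ vertices with non-negative integer weights $w$ that obey
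the triangle inequality. An \bemph{$L$-cycle cover} of $S\subseteq V$ is a
collection of vertex-disjoint cycles with lengths in $L$ whose vertex sets
partition $S$. A cycle of length two is an edge taken twice. We write $\opt(S)$
for the least weight of such a cover, and $\opt(S)=\infty$ if there is none.
\bemph{\minug L} asks for an $L$-cycle cover of $V$ of weight $\OPT=\opt(V)$.
Throughout, $C^\ast$ is an optimal cover. \bemph{\mindg L} is the same problem
in complete directed graphs.

A number is \bemph{admissible} if it is a sum of elements of $L$. We assume that
$n$ is admissible. Let $g=\gcd L$, and let $p_L$ be the Frobenius number of
$L/g$. We fix an integer $c\geq1$ such that all multiples of $g$ that are at
least $c$ are admissible, and we put
\[
  a=\min L,\qquad \mu=2\Bigl(1-\frac1a\Bigr)\in[1,2),\qquad q=c+2a .
\]
By repeatedly subtracting $a$, we see that every admissible number is a sum of
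elements of $L$ that are at most $c+a$. As in~\cite{Manthey}, the set $L$ is
fixed and need not be decidable. Each of our algorithms uses only finitely many
of its elements.

Edge sets may be multisets, and $F+F'$ is their union with multiplicities. We
write $F[S]$ for the edges of $F$ inside $S$, $\delta_F(S)$ for the edges of $F$
that leave $S$, and $\odd(F)$ for the vertices of odd degree. Note that
$|\delta_F(S)|\equiv|S\cap\odd(F)|\pmod 2$. A \bemph{$D$-join} is an edge set
$J$ with $\odd(J)=D$. To \bemph{close} a path means to add the edge between its
ends, which at most doubles its weight.

\begin{lemma}[Edmonds and Johnson~\cite{EJ}]
\label{lem:join}
  Let $D$ be a set of an even number of vertices of a multigraph with
  non-negative weights $w$. Let $z\geq0$ be a vector on the edges with
  $z(\delta(S))\geq1$ whenever $|S\cap D|$ is odd. Then there is a $D$-join of
  weight at most $\sum_e w(e)z_e$. A $D$-join of minimum weight can be computed
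  in polynomial time.
\end{lemma}

\subsection{Previous Results}
\label{ssec:previous}

\paragraph{Undirected Cycle Covers.}
Goemans and Williamson~\cite{GW} approximate \minug{\{k\}} with a ratio of
essentially $4(1-1/k)$. We are not aware of a published improvement for general
$k$. Manthey~\cite[Thm.~2.5]{Manthey} extended their approach to all $L$, with
ratio $4(p_L+4)$ and running-time $O(n^2\log n)$. He also showed that for every
$\eps>0$, some infinite $L$ admits no ratio of $2-\eps$, whatever the
running-time~\cite[Thm.~2.6]{Manthey}. He conjectured that there is a ratio
independent of $L$.

The vertex sets of inadmissible size form a disjointness-compliable family in
the sense of Nutov and Vaknin~\cite{NV}. Zhao and Xiao~\cite{ZX} recently showed
how to cover such a family by a forest with ratio
$(1+\eps)(\sqrt2+\sqrt\alpha)^2$, given an $\alpha$-approximation for a certain
local problem. For fixed $L$, this local problem can be solved by enumeration.
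Hence their theorem already implies Manthey's conjecture, with a ratio of
$4(3+2\sqrt2)+\eps\approx23.3$.

\paragraph{Directed Cycle Covers.}
Manthey approximates \mindg L within a factor of $2n(p_L+4)$ and rules out a
ratio of $o(n)$ for certain $L$~\cite[Thms.~3.2 and~3.3]{Manthey}.

\subsection{New Results}
\label{ssec:new}

We obtain the following ratios for \minug L in polynomial time, for every fixed
$\eps>0$.
\begin{center}
\begin{tabular}{lll}
  \hline
  sets $L$ & ratio & \\ \hline
  all $L$ & $4-4/a+\eps$ & Theorem~\ref{thm:all} \\
  $\gcd L=1$ & $7/2-3/a+\eps$ & Theorem~\ref{thm:coprime} \\
  $\gcd L\in L$, for instance $L=\{k\}$ & $3-3/a$ & Theorem~\ref{thm:single} \\
  \hline
\end{tabular}
\end{center}
Thus, every $L$ admits a ratio smaller than four. In the first two rows, the
exponent of the running-time depends on $L$ and $\eps$. In the last row, $a$ may
be part of the input. Section~\ref{sec:directed} transfers the results to
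directed graphs. We do not reach the lower bound of $2$; see
Section~\ref{sec:concl}.

The first result rests on a dichotomy (Section~\ref{sec:all}). A vertex set
either can be covered optimally in polynomial time, or it contains $q$ vertices
whose mutual distances are tiny compared to its optimum. We combine this with
the prize-collecting primal-dual method of Goemans and Williamson~\cite{GW}. As
in the work of Zhao and Xiao~\cite{ZX}, regions that the optimum does not leave
are charged to the part of the optimum inside them.

The other two results replace doubling by parity correction
(Section~\ref{sec:parity}). The difficulty is that an optimal cover is
disconnected, so it need not cross the cuts that a join has to cross. The ideas
that we borrow to overcome this are credited where they are used.

\section{\boldmath Approximability of \minug L for All Sets $L$}
\label{sec:all}

\subsection{Reservoirs}
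\label{ssec:reservoirs}

A \bemph{reservoir} is a pair $(v,R)$ of a vertex $v$, its \bemph{center}, and a
set $R\subseteq V$ with $|R|\geq q$. Its \bemph{radius} is
$\max_{u\in R}w(v,u)$, and its \bemph{price} $p(v,R)$ is $|R|$ times its radius.
When a trail is cut into cycles of length $a$, reservoirs supply the vertices
that are missing at its ends.

\begin{lemma}
\label{lem:reservoir}
  Let $F$ be a multigraph on $V$. Let $(v_1,R_1),\ldots,(v_s,R_s)$ be reservoirs
  with distinct centers and disjoint sets $R_i\subseteq U\subseteq V$. Suppose
  that
  \begin{itemize}
    \item every vertex in $\odd(F)$ is a center,
    \item every vertex of $U\setminus\bigcup_iR_i$ is connected to a center in
      $F$, and
    \item either $g=1$, or $s=1$ and $g$ divides $|U|$.
  \end{itemize}
  Then an $L$-cycle cover of $U$ of weight at most
  $\mu\,w(F)+6\sum_ip(v_i,R_i)$ can be computed in polynomial time.
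\end{lemma}

\begin{proof}
  Let $r_i$ be the radius of $(v_i,R_i)$. Consider the components of $F$ that
  contain a center. If such a component has no vertex of odd degree, we traverse
  it by a closed trail that starts at a center. Otherwise, we decompose it into
  trails such that every vertex of odd degree is an end of exactly one trail.
  All trails end at centers, and each center accounts for at most two ends. We
  assign every vertex of $U\setminus\bigcup_iR_i$ to a trail that visits it.

  Let $P$ be a trail from $v_i$ to $v_j$. We form a path from $a-1$ unused
  vertices of $R_i$, followed by the vertices assigned to $P$ in their order
  along $P$, followed by $a-1$ unused vertices of $R_j$. Its weight is at most
  $w(P)+2a(r_i+r_j)$. There are $a$ ways of deleting every $a$th edge of this
  path, and one of them deletes at least a $1/a$ fraction of the weight.
  Afterwards, every piece that contains an assigned vertex has exactly $a$
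  vertices. We close these pieces and discard the others. The resulting cycles
  weigh at most $\mu\,w(P)+4a(r_i+r_j)$.

  In the end, at least $q-2(a-1)\geq c$ vertices of each $R_i$ are uncovered. By
  the third assumption, their number is divisible by $g$, and so it is
  admissible. Any $L$-cycle cover of these vertices weighs at most $2|R_i|r_i$.
  Since $|R_i|\geq2a$, the total contribution of the $i$th reservoir is at most
  $8ar_i+2|R_i|r_i\leq6p(v_i,R_i)$.
\end{proof}

\subsection{Vertex Sets without Cheap Reservoirs}
\label{ssec:sparse}

For $S\subseteq V$, let $\sigma(S)$ be the smallest diameter of a subset of $S$
with $q$ vertices, and let $\sigma(S)=\infty$ if $|S|<q$. We fix a constant
$\eta\in(0,1]$, which will determine $\eps$, and put
\[
  \Gamma=\lceil q^2/\eta\rceil,\qquad K_0=\Gamma q^2 .
\]

\begin{lemma}
\label{lem:sparse}
  There is a polynomial-time algorithm that, given $S\subseteq V$, either fails
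  or returns an $L$-cycle cover of $S$ with cycles of length at most $K_0$. If
  $\opt(S)<\Gamma\sigma(S)$, then it returns an optimal cover.
\end{lemma}

\begin{proof}
  If $|S|<q$, we use exhaustive search. Otherwise, call an edge inside $S$
  \emph{short} if it weighs less than $\sigma(S)/q$, and \emph{long} if not.
  Every component of the graph of short edges has fewer than $q$ vertices, since
  a connected set of $q$ vertices would have diameter less than $\sigma(S)$.

  We try all $Y\subseteq S$ with $|Y|\leq K_0$. By exhaustive search, we cover
  $Y$ optimally, and likewise $B\setminus Y$ for every component $B$. We return
  the lightest cover of $S$ that arises in this way, if there is any.

  A cover of weight less than $\Gamma\sigma(S)$ has at most $\Gamma q$ long
  edges. Deleting them splits the cycles that contain long edges into at most
  $\Gamma q$ paths with fewer than $q$ vertices each. Thus, the vertices of
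  these cycles form one of the sets $Y$ that we try. Each other cycle lies in a
  single set $B\setminus Y$.
\end{proof}

Let $h(S)$ be the weight of the cover returned, and let $h(S)=\infty$ if the
algorithm fails. By Lemma~\ref{lem:sparse}, every $S$ satisfies
\begin{equation}
\label{eq:dichotomy}
  \min\{h(S),\Gamma\sigma(S)\}\leq\opt(S).
\end{equation}

\subsection{\boldmath An Approximation Algorithm for \minug L}
\label{ssec:all}

A \bemph{skeleton} consists of a forest $T$ on a vertex set $U\subseteq V$, an
$L$-cycle cover $C$ of $V\setminus U$, and disjoint subsets of $U$ with $q$
vertices each, called \bemph{seeds}. We require that every component of $T$
contains a seed and that its size is divisible by $g$. Our goal is a skeleton
whose weight hardly exceeds $\OPT$.

We grow a forest $F$, which is initially empty. A \bemph{cluster} is a vertex
set that is a component of $(V,F)$ at some time. The clusters form a laminar
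family. Every cluster $S$ has a variable $y_S$, which is initially zero. The
\bemph{budget} of a set $S$ is $b(S)=2\sum_{S'\subseteq S}y_{S'}$. A cluster is
\bemph{seeded} if a seed has been declared for it or for one of its subclusters.
The current clusters obey three rules, of which the first takes precedence.
\begin{enumerate}
  \item If $S$ is not seeded and $b(S)\geq\Gamma\sigma(S)$, then we declare a
    seed for $S$, namely a set of $q$ vertices of $S$ with diameter $\sigma(S)$.
  \item A seeded cluster $S$ is active if and only if $g$ does not divide $|S|$.
  \item A cluster $S$ that is not seeded is active if and only if $b(S)<h(S)$.
\end{enumerate}
We raise $y_S$ at unit speed for all active current clusters $S$. An edge $e$ is
\emph{tight} if $\sum_{S:\,e\in\delta(S)}y_S=w(e)$. Whenever a tight edge joins
an active cluster to another current cluster, we add it to $F$, which merges the
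two. Hence, we always have
\begin{equation}
\label{eq:feasible}
  \sum_{S:\,e\in\delta(S)}y_S\leq w(e)\qquad\text{for all }e\in E .
\end{equation}

We stop when no current cluster is active. This happens eventually, because
$\min\{h(V),\Gamma\sigma(V)\}$ is finite and $g$ divides $n$. There are fewer
than $2n$ clusters, and each changes its status at most twice, so the process
takes polynomial time. We call a cluster \bemph{inactive} if it was a current
cluster and not active at some time. The size of an inactive cluster is
divisible by $g$. From now on, $y$ and $b$ denote the final values.

\begin{lemma}
\label{lem:dual}
  We have $b(V)\leq\OPT$. The declared seeds are disjoint, and their diameters
  sum to at most $\OPT/\Gamma$.
\end{lemma}

\begin{proof}
  Let $S$ be a cluster with $y_S>0$ and $\delta_{C^\ast}(S)=\emptyset$. Then $g$
  divides $|S|$, so $y_S$ grew only while $S$ was not seeded. The first and the
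  third rule, together with~\eqref{eq:dichotomy}, give
  \[
    b(S)\leq\min\{h(S),\Gamma\sigma(S)\}\leq\opt(S)\leq w(C^\ast[S]).
  \]
  Let $S_1,\ldots,S_t$ be the maximal clusters of this kind. Every cluster $S$
  with $y_S>0$ that is not contained in any $S_i$ is left by at least two edges
  of $C^\ast$. By laminarity, these edges do not lie inside any $S_i$.
  By~\eqref{eq:feasible}, twice the sum of the variables of these clusters is at
  most $w(C^\ast)-\sum_iw(C^\ast[S_i])$. Adding the inequalities for
  $S_1,\ldots,S_t$ proves $b(V)\leq\OPT$.

  The clusters for which seeds are declared are pairwise disjoint, and the seed
  declared for $S$ has diameter at most $b(S)/\Gamma$.
\end{proof}

Next, we \bemph{resolve} every final cluster, using the following recursive
procedure for an inactive cluster $S$. If $S$ is not seeded, we output its cover
from Lemma~\ref{lem:sparse}. Otherwise, we \emph{choose} a seed that was
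declared for $S$ or a subcluster, and we fix a vertex $r$ of this seed as the
root. We start with $Q=S$. As long as there is an inactive cluster $D\subseteq S$
with $r\notin D$ and $|\delta_{F[Q]}(D)|=1$, we replace $Q$ by $Q\setminus D$.
The graph $F[Q]$ remains a tree. In the end, $S\setminus Q$ is the disjoint
union of the maximal removed clusters, so $g$ divides $|Q|$. We output the tree
$F[Q]$ and resolve the maximal removed clusters.

\begin{lemma}
\label{lem:resolve}
  The trees and cycles output when resolving $S$ weigh at most $b(S)$.
\end{lemma}

\begin{proof}
  If $S$ is not seeded, then $h(S)\leq b(S)$ by the third rule. So let $S$ be
  seeded, and consider any time before $S$ was formed. The clusters current at
  that time that meet $Q$ are the nodes of a tree, whose edges are the edges of
  $F[Q]$ between them. By the construction of $Q$, only the node containing $r$
  can be a leaf that is not active. Therefore, the active nodes have average
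  degree at most two. All edges of $F$ are tight, so integrating over time yields
  \[
    w(F[Q])=\sum_{S'\subseteq S}y_{S'}\,|\delta_{F[Q]}(S')|
    \leq2\sum_{S'\subseteq S,\;S'\cap Q\neq\emptyset}y_{S'} .
  \]
  No variable on the right contributes to the budget of a removed cluster. The
  lemma follows by induction.
\end{proof}

\begin{lemma}
\label{lem:skeleton}
  In polynomial time, we can compute a skeleton in which all cycles have length
  at most $K_0$ and
  \[
    w(T)+w(C)\leq(1+\eta)\,\OPT,\qquad
    \sum_{\text{seeds }R}\ \sum_{v\in R}p(v,R)\leq\eta\,\OPT .
  \]
\end{lemma}

\begin{proof}
  By Lemmas~\ref{lem:dual} and~\ref{lem:resolve}, resolving the final clusters
  partitions $V$ into trees and cycles of total weight at most $\OPT$. We keep
  only the chosen seeds. No seed is chosen twice, since removed clusters avoid
  the root. We join each root to the other vertices of its seed by a star. The
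  stars weigh at most $q\,\OPT/\Gamma\leq\eta\,\OPT$.

  Let $C$ consist of the cycles that meet no chosen seed. Let $T$ be a spanning
  forest of the graph formed by the trees, the stars, and the remaining cycles.
  Every component of $T$ contains a seed. Its vertex set is a disjoint union of
  sets whose sizes are divisible by $g$. Finally, $p(v,R)\leq q\diam(R)$ for
  $v\in R$, so the prices sum to at most $q^2\OPT/\Gamma\leq\eta\,\OPT$.
\end{proof}

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Input metric complete graph $G$ with an admissible number of vertices
\Output an $L$-cycle cover of $G$
\State compute the skeleton $(T,C)$ of Lemma~\ref{lem:skeleton}
\ForAll{components of $T$}
  \State pick a seed $R$ in the component and a vertex $v\in R$
  \State double all edges of the component
  \State cover its vertices by Lemma~\ref{lem:reservoir}, using the reservoir $(v,R)$
\EndFor
\State return these cycles together with $C$
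\end{algorithmic}
\caption{\algo{Double}.}
\label{algo:all}
\end{algorithm}

\begin{theorem}
\label{thm:all}
  For every $L$ and every $\eps>0$, \minug L can be approximated in polynomial
  time with ratio $4-4/a+\eps$.
\end{theorem}

\begin{proof}
  The cover computed by \algo{Double} (Algorithm~\ref{algo:all}) weighs at most
  \[
    w(C)+2\mu\,w(T)+6\eta\,\OPT\leq(2\mu+10\eta)\,\OPT .
  \]
  We have $2\mu=4-4/a$, and we choose $\eta\leq\eps/10$.
\end{proof}

\section{Better Ratios by Parity Correction}
\label{sec:parity}

\subsection{\boldmath An Approximation Algorithm for $\gcd L=1$}
\label{ssec:coprime}

Let $g=1$. Instead of doubling $T$, we add a join, as in the algorithm of
Christofides and Serdyukov. We bound its weight by a third of the weight of the
skeleton plus a third of $\OPT$. Such bounds go back to the analysis of the path
version of the traveling salesman problem~\cite{Hoogeveen,AKS}. They fail on
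cuts that contain one edge of $T$ and no edge of any cycle. If such a cut
separates only few vertices from the seeds, we get rid of it by local search.
(Pruning a tree before correcting parities is also used for prize-collecting
tours~\cite{BKN}.) Otherwise, both of its sides contain a cheap reservoir, at
which Lemma~\ref{lem:reservoir} tolerates an odd degree.

Let $K_{i+1}=q\lceil qK_i(K_i+2)/\eta\rceil$. The algorithm has three phases. It
is run for every $i$ with $0\leq i<\lceil1/\eta\rceil$, and the best result is
returned. We write $K=K_i$ and $M=K_{i+1}$.

\paragraph{Pruning.}
We start with the skeleton of Lemma~\ref{lem:skeleton}. If it has no seed, then
$C$ covers $V$ and we return it. Otherwise, we work with the potential
\[
  \Phi=\frac{4\mu}3\,w(T)+\Bigl(1+\frac\mu3\Bigr)w(C).
\]
Call $Z\subseteq V$ \bemph{closed} if $\delta_C(Z)=\emptyset$, and let $T_Z$ be
the set of edges of $T$ with at least one end in $Z$. A \bemph{move} takes a
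closed set $Z$ that meets no seed and satisfies $|Z|<M$ and $|\delta_T(Z)|=1$.
It deletes $T_Z$ from $T$, removes $Z$ from $U$, and replaces $C[Z]$ by an
$L$-cycle cover of $Z$ with cycles of length at most $K$.

Every component of $T$ that meets $Z$ contains a seed, and hence it contains the
edge that leaves $Z$. Thus, a move cuts off one subtree without seed vertices,
and the result is again a skeleton. We perform moves that decrease $\Phi$ as
long as there are any. There are polynomially many candidates, and each move
deletes an edge of $T$, so this takes polynomial time. From now on, $T$ and $C$
refer to the final skeleton. Since $\mu\geq1$, we have
\begin{equation}
\label{eq:phi}
  \Phi\leq\frac{4\mu}3(1+\eta)\,\OPT .
\end{equation}

\paragraph{Correcting Parities.}
For $v\in V$, let $(v,R_v)$ be a reservoir of least price such that $R_v$ is
closed and $|R_v|\leq qK$. Let $p(v)$ be its price. Seeds are closed, so $R_v$
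exists, and the values $p(v)$ of all seed vertices sum to at most $\eta\,\OPT$.
We add a new vertex $o$ to $G$, with edges $\{v,o\}$ of weight $6p(v)$. In this
graph, we compute an $\odd(T)$-join $J$ of minimum weight.

\paragraph{Cutting.}
The last phase is described in the proof of the next lemma.

\begin{lemma}
\label{lem:cutting}
  From $T$, $C$, and $J$, we can compute an $L$-cycle cover of $V$ of weight at
  most $w(C)+\mu\,w(T)+\mu\,w(J)+6\eta\,\OPT$ in polynomial time.
\end{lemma}

\begin{proof}
  Let $W_0$ consist of the neighbors of $o$ in $J$ and of all seed vertices.
  Then $\odd(T+J[V])\subseteq W_0$. We scan $W_0$ in order of increasing $p(v)$
  and select $v$ if $R_v$ is disjoint from the sets of all vertices selected so
  far. If $v$ is not selected, then there is a selected $v'$ with
  $p(v')\leq p(v)$ and $R_v\cap R_{v'}\neq\emptyset$. Hence
  $w(v,v')\leq2p(v)/q$. We add the edge $\{v,v'\}$ to $T+J[V]$, once if $v$ has
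  odd degree and twice otherwise. In the resulting multigraph, all vertices of
  odd degree are selected, and every vertex of $U$ is connected to a selected
  vertex.

  We discard the cycles of $C$ that lie in the sets $R_v$ of selected vertices.
  As these sets are closed, the remaining cycles cover exactly the vertices
  outside $U$ and outside these sets. We cover the rest by
  Lemma~\ref{lem:reservoir}. Apart from $w(C)+\mu\,w(T+J[V])$, a selected vertex
  $v$ contributes $6p(v)$, and any other $v\in W_0$ contributes at most
  $4\mu\,p(v)/q\leq6p(v)$. For the neighbors of $o$, these amounts are included
  in $w(J)$. For the seed vertices, they sum to at most $6\eta\,\OPT$.
\end{proof}

It remains to bound $w(J)$. The intervals $(K_i,K_{i+1}]$ are disjoint. Thus,
for one of the values of $i$ that we try, the cycles of $C^\ast$ with lengths in
$(K,M]$ weigh at most $\eta\,\OPT$. We analyze this run. Cut these cycles into
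paths whose numbers of vertices lie in $L$ and are at most $c+a\leq K$, and
close the paths. This gives an $L$-cycle cover $C^\circ$ of $V$ with
$w(C^\circ)\leq(1+\eta)\OPT$ that has no cycle length in $(K,M]$. Let
\[
  H=T+C+C^\circ .
\]
By~\eqref{eq:phi}, we have $w(H)\leq\Phi+w(C^\circ)\leq8\,\OPT$.

An \bemph{appendage} is a set $Z\subseteq V$ that meets no seed such that $H[Z]$
is connected and $|\delta_H(Z)|=1$. A cycle crosses every cut an even number of
times. So the edge that leaves an appendage $Z$ belongs to $T$, and $Z$ is both
closed and a union of cycles of $C^\circ$. Identify all seed vertices to a
single root. Since every edge of $T$ is connected to this root, an appendage is
the part of $H$ that some bridge separates from the root. Consequently, any two
appendages are disjoint or nested.

\begin{lemma}
\label{lem:large}
  There is a set $W\subseteq V$ with $\sum_{v\in W}p(v)\leq9\eta\,\OPT$ that
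  contains all seed vertices and meets every appendage with at least $M$
  vertices.
\end{lemma}

\begin{proof}
  Let $Z$ be minimal among the appendages with at least $M$ vertices. As $H[Z]$
  is connected, there is a path through all of $Z$ of weight at most $2w(H[Z])$.
  Take $M/q$ disjoint subpaths with $q$ vertices each. For such a subpath $I$,
  let $R_I$ consist of the vertices of $I$ and of all cycles of $C$ that meet
  $I$. This set is closed, and $q\leq|R_I|\leq qK$. Take any vertex of $I$ as
  its center. Then the radius is at most $w(I)$ plus the weight of these cycles.

  The cycles lie in $Z$, and each of them meets at most $K$ subpaths. Hence the
  radii sum to at most $(K+2)\,w(H[Z])$, and some center $v\in Z$ satisfies
  \[
    p(v)\leq qK\cdot\frac{(K+2)\,w(H[Z])}{M/q}\leq\eta\,w(H[Z]).
  \]
  Let $W$ consist of the seed vertices and of one such vertex for each $Z$. The
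  sets $Z$ are disjoint, so the prices sum to at most $\eta\,\OPT+\eta\,w(H)$.
\end{proof}

Let $\mathcal Z$ be the family of maximal appendages that avoid $W$. Its members
are disjoint and have fewer than $M$ vertices. No edge of $H$ joins two members
$Z$ and $Z'$, for otherwise $Z\cup Z'$ would be a component of $H$ with an edge
of $T$ but without a seed. In particular, the sets $T_Z$ with $Z\in\mathcal Z$
are disjoint. Let $V'=V\setminus\bigcup\mathcal Z$ and $H'=H[V']$.

\begin{lemma}
\label{lem:joinbound}
  We have
  $w(J)\leq\frac13w(H')+\sum_{Z\in\mathcal Z}w(T_Z)+54\eta\,\OPT$.
\end{lemma}

\begin{proof}
  We first show that no $S\subseteq V'\setminus W$ has $|\delta_{H'}(S)|=1$.
  Otherwise, add to $S$ all members of $\mathcal Z$ that are adjacent to $S$ in
  $H$. Exactly one edge of $H$ leaves the resulting set $S^+$, and this edge has
  an end in $S$. The component of $H[S^+]$ containing this end is an appendage
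  that avoids $W$. But it lies in no member of $\mathcal Z$, a contradiction.

  Now identify the vertices of $W$ in $H'$, and let $D$ be the set of vertices
  of odd degree in the resulting graph. A cut with an odd number of vertices of
  $D$ on either side has an odd number of edges. One of its sides is a subset of
  $V'\setminus W$, so it has at least three edges. Lemma~\ref{lem:join}, applied
  to the vector with all entries $1/3$, yields a $D$-join $J'$ with
  $w(J')\leq w(H')/3$.

  Since $H'$ consists of $T[V']$ and of entire cycles, the degrees in $J'$ and
  in $T[V']$ have the same parity outside $W$. Thus, the same holds for
  $J'+\sum_ZT_Z$ and $T$. We add the edge $\{v,o\}$ for each $v\in W$ at which
  the parities differ. Then the degree of $o$ is even, because the number of
  vertices of odd degree is even. We have obtained an $\odd(T)$-join, and the
  added edges weigh at most $54\eta\,\OPT$ by Lemma~\ref{lem:large}.
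\end{proof}

\begin{theorem}
\label{thm:coprime}
  For every $L$ with $\gcd L=1$ and every $\eps>0$, \minug L can be approximated
  in polynomial time with ratio $7/2-3/a+\eps$.
\end{theorem}

\begin{proof}
  Let $Z\in\mathcal Z$. The cycles of $C^\circ[Z]$ have length less than $M$,
  and thus at most $K$. So there is a move that covers $Z$ by $C^\circ[Z]$. It
  does not decrease $\Phi$, which implies
  \begin{equation}
  \label{eq:local}
    \frac{4\mu}3\,w(T_Z)\leq\Bigl(1+\frac\mu3\Bigr)w(C^\circ[Z]).
  \end{equation}
  Furthermore,
  $w(H')\leq w(H)-\sum_{Z\in\mathcal Z}\bigl(w(T_Z)+w(C^\circ[Z])\bigr)$. By
  Lemmas~\ref{lem:cutting} and~\ref{lem:joinbound}, the cover computed weighs at
  most
  \[
    \Phi+\frac\mu3\,w(C^\circ)
    +\sum_{Z\in\mathcal Z}\Bigl(\frac{2\mu}3\,w(T_Z)-\frac\mu3\,w(C^\circ[Z])\Bigr)
    +114\eta\,\OPT .
  \]
  By~\eqref{eq:local}, the term of $Z$ is at most
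  $(\frac12-\frac\mu6)\,w(C^\circ[Z])$, and this coefficient is positive.
  Together with~\eqref{eq:phi}, we get the bound
  \[
    \Phi+\Bigl(\frac12+\frac\mu6\Bigr)w(C^\circ)+114\eta\,\OPT
    \leq\Bigl(\frac{3\mu+1}2+118\eta\Bigr)\OPT .
  \]
  We have $(3\mu+1)/2=7/2-3/a$, and we choose $\eta\leq\eps/118$.
\end{proof}

\subsection{\boldmath An Approximation Algorithm for $\gcd L\in L$}
\label{ssec:single}

Now let $g=a$, so that the admissible numbers are the multiples of $a$. In this
case, a linear program tells us in advance which cuts are problematic, and we
can make sure that all of them have the right parity. We build on Wolsey's
analysis of parity correction~\cite{Wolsey} and on the argument by which Chekuri
and Shepherd~\cite{CS} pack Steiner forests in Eulerian graphs. Zhao and
Xiao~\cite{ZX} also process regions given by the leaves of a Gomory--Hu tree.

Consider the linear program
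\begin{equation}
\label{eq:lp}
  \min\Bigl\{\sum_{e\in E}w(e)x_e \;\Bigm|\; x\geq0,\ \
  x(\delta(S))\geq2\text{ whenever $a$ does not divide $|S|$}\Bigr\}.
\end{equation}
Its value is at most $\OPT$, because $C^\ast$ is a feasible solution.

For $x\geq0$, we can compute a Gomory--Hu tree in polynomial
time~\cite{Schrijver}. This is a tree on $V$ in which every edge is labeled with
the $x$-value of the cut that it induces. The smallest label on the path between
two vertices is the value of a minimum cut separating them. Call a tree edge
\emph{light} if its label is less than $2$. The components that remain after
deleting the light edges are the \bemph{classes} of $x$. A cut that splits a
class has value at least $2$.

If a light edge induces a cut whose sides have sizes not divisible by $a$, then
we have found a violated constraint. Otherwise, the size of every class is
divisible by $a$, and $x$ is feasible. Thus, the ellipsoid method
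solves~\eqref{eq:lp} in polynomial time.

Let $x$ be an optimal rational solution, and let $w(x)$ be its value. The light
edges form a tree on the classes. We root this tree and number the classes
$A_1,\ldots,A_m$ such that children precede their parents. Let $S_i$ be the
union of $A_i$ and its descendants. Then
\begin{equation}
\label{eq:order}
  x(\delta(S_i))<2\qquad\text{and}\qquad S_i\cap A_j=\emptyset\text{ for }j>i .
\end{equation}
Let $d_i$ be the shortest-path distance in the graph obtained from $G$ by
contracting each of $A_1,\ldots,A_{i-1}$ to a single vertex. We compute a
minimum spanning tree of $A_i$ with respect to $d_i$ and replace each of its
edges by a corresponding shortest path. Let $T_i$ be the multiset of edges of
$G$ on these paths, and let $T=T_1+\dots+T_m$.

\begin{lemma}
\label{lem:even}
  Every class lies in one component of $T$ and contains an even number of
  vertices of $\odd(T)$.
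\end{lemma}

\begin{proof}
  By induction, $T_1+\dots+T_i$ connects $A_i$, since each contracted class is
  already connected. A path that contributes to $T_i$ has both of its ends in
  $A_i$, and it has degree two at every other vertex that it visits, contracted
  or not. So it adds an even number to the sum of the degrees in each class.
\end{proof}

To bound $w(T)$, we use two classical theorems~\cite{Schrijver}.
\emph{Splitting off} two edges $\{u,s\}$ and $\{s,v\}$ means replacing them by
$\{u,v\}$, or deleting them if $u=v$. By a theorem of Mader~\cite{Mader}, if all
degrees of a multigraph are even, then the edges at any vertex $s$ can be split
off in pairs without decreasing the edge-connectivity between any two other
vertices. By a theorem of Tutte and Nash-Williams, a multigraph has $N$
edge-disjoint spanning trees if every partition of its vertices into $t$ parts
has at least $N(t-1)$ edges between different parts.

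\begin{lemma}
\label{lem:packing}
  We have $w(T)\leq w(x)$.
\end{lemma}

\begin{proof}
  Choose $N\geq1$ such that all $Nx_e$ are even integers, and let $G_1$ have
  $Nx_e$ copies of every edge $e$. We obtain $G_{i+1}$ from $G_i$ by deleting
  the edges inside $A_i$, contracting $A_i$, splitting off all edges at the
  contracted vertex by Mader's theorem, and deleting this vertex. The vertex set
  of $G_i$ is $V_i=A_i\cup\dots\cup A_m$, and all of its degrees are even.

  Any two vertices of the same class remain $2N$-edge-connected. Moreover, the
  operations do not enlarge any cut that splits no class. By~\eqref{eq:order},
  we have $S_i\cap V_i=A_i$, and hence
  $|\delta_{G_i}(A_i)|\leq N\,x(\delta(S_i))<2N$.

  Partition $A_i$ into $t\geq2$ parts. At least $2N$ edges of $G_i$ leave each
  part. So at least $(2Nt-2N)/2=N(t-1)$ edges join different parts. Therefore,
  $G_i[A_i]$ has $N$ edge-disjoint spanning trees, which shows that
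  $N\,w(T_i)\leq d_i(G_i[A_i])$.

  If an edge $\{u,v\}$ of $G_{i+1}$ replaces the edges $\{u,u'\}$ and $\{v',v\}$
  with $u',v'\in A_i$, then $d_{i+1}(u,v)\leq d_i(u,u')+d_i(v',v)$. For all
  other edges, we use $d_{i+1}\leq d_i$. It follows that
  \[
    d_{i+1}(G_{i+1})\leq d_i(G_i)-d_i(G_i[A_i])\leq d_i(G_i)-N\,w(T_i).
  \]
  Summing over $i$ gives $N\,w(T)\leq d_1(G_1)=N\,w(x)$.
\end{proof}

The multigraphs $G_i$ occur only in the analysis. The complete procedure is
\algo{Classes} (Algorithm~\ref{algo:single}).

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Input metric complete graph $G$; a divisor $a\geq2$ of its number of vertices
\Output an $\{a\}$-cycle cover of $G$
\State solve~\eqref{eq:lp}, and compute the ordered classes $A_1,\ldots,A_m$
\State compute $T=T_1+\dots+T_m$ and an $\odd(T)$-join $J$ of minimum weight
\ForAll{components of $T+J$}
  \State shortcut an Euler tour to a cycle
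  \State delete every $a$th edge, using the offset that removes the most weight
  \State close the resulting paths
\EndFor
\State return all cycles obtained
\end{algorithmic}
\caption{\algo{Classes}.}
\label{algo:single}
\end{algorithm}

\begin{theorem}
\label{thm:single}
  If $\gcd L\in L$, then \algo{Classes} approximates \minug L with ratio
  $3-3/a$. Its running-time is polynomial even if $a$ is part of the input.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:even}, a set $S$ with $|S\cap\odd(T)|$ odd splits a class,
  and so $x(\delta(S))\geq2$. Lemma~\ref{lem:join} with $z=x/2$ gives
  $w(J)\leq w(x)/2$. By Lemma~\ref{lem:packing}, we have
  $w(T+J)\leq\frac32\OPT$.

  Every component of $T+J$ is Eulerian. It is also a union of classes, so its
  size is divisible by $a$. The best of the $a$ offsets deletes at least a $1/a$
  fraction of the weight of its cycle. Thus, the output weighs at most
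  $\mu\cdot\frac32\OPT=(3-3/a)\,\OPT$.
\end{proof}

\section{\boldmath Approximability of \mindg L}
\label{sec:directed}

We have allowed cycles of length two throughout. This lets us use Manthey's
reduction from directed to undirected graphs~\cite[Sect.~3.1]{Manthey}. Let
$\Lambda=\min\{n,\sup L\}$.

\begin{theorem}
\label{thm:directed}
  For every $L$, \mindg L can be approximated in polynomial time with ratio
  $2\Lambda$. The ratio is $7\Lambda/4$ if $\gcd L=1$, and it is $3\Lambda/2$ if
  $\gcd L\in L$.
\end{theorem}

\begin{proof}
  Give the undirected edge $\{u,v\}$ the weight $w(u,v)+w(v,u)$. These weights
  obey the triangle inequality. If $u$ and $v$ lie on a common directed cycle,
  then the new weight of $\{u,v\}$ is at most the weight of this cycle. Hence
  the undirected optimum is at most $\Lambda$ times the directed one. Given an
  undirected cover, we orient each cycle in its lighter direction, which keeps
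  at most half of the weight. Thus, a ratio of $r$ for \minug L gives a ratio of
  $r\Lambda/2$ for \mindg L. Now apply Theorems~\ref{thm:all},
  \ref{thm:coprime}, and~\ref{thm:single}, the first two with $\eps=1/a$.
\end{proof}

\section{Concluding Remarks}
\label{sec:concl}

The main open problem is whether \minug L can be approximated with ratio
$2+\eps$ for every $L$, including all finite sets. This would match Manthey's
lower bound. We have neither proved nor refuted it. That lower bound uses
infinite sets, so for finite $L$, even smaller ratios are not excluded.

Our methods stop at two places. First, if $1<\gcd L<\min L$, we only have the
bound of Theorem~\ref{thm:all}, which tends to $4$ as $\min L$ grows. In this
case, the number of vertices left in a reservoir must be divisible by $\gcd L$,
and so Lemma~\ref{lem:reservoir} cannot treat several trails independently. Can
the ratio $7/2$, or even $3$, be achieved for these sets as well?

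Second, the ratio of Theorem~\ref{thm:single} is the product of a factor $3/2$
for building tours and a factor of almost $2$ for cutting them. To approach $2$
for $L=\{k\}$, it seems necessary to choose the tours and the places where they
are cut together.

\end{document}
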